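# The exact force plateau of a polymer pulled through a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the force needed to drag one end of a chain of $L$ links through a network at velocity $v$, in the cage model simulated by Deutsch and Yoon. On a lattice of coordination number $q$, the force converges to $\ln(q-1)\,k_BT$ per lattice spacing whenever $L^{-3/2}\rho^L\ll v\ll 1/L$, where $\rho=2\sqrt{q-1}/q$. On the square lattice the plateau is therefore at $\ln 3$. Both ends of this window are sharp: below it the force is proportional to $v$, and above it the chain falls behind the spring that pulls it. The two measurement methods proposed as upper and lower bounds have the same limit on the plateau. The results are proved from the microscopic dynamics, for a harmonic spring cut off at any sufficiently large length.

## 1 Introduction

A few chains anchored to a solid can control how a rubber or a melt slides over it, because each of them must be dragged through the surrounding entanglements. The elementary problem is to find the force on the end of one chain that is pulled through a fixed network at velocity $v$.

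Rubinstein et al. [1] treated this problem by scaling arguments, which were later extended to melts [2,3] and compared with experiment [4]. They found three regimes. At very low speed the chain has time to renew its tube by retraction, like the arm of a star [5], and the friction is linear. At higher speed the front of the chain becomes a straight stick with a coiled plume behind it, and the force hardly depends on $v$. At still higher speed the friction of the monomers takes over.

Deutsch and Yoon [6] tested this picture in the cage model of Evans and Edwards [7]. They read the force from the length of a spring, and argued heuristically that two variants of the measurement bracket the true value. For chains of 20 links they saw a short plateau at roughly $k_BT$ per lattice spacing. They did not determine its limiting height or range, and we know of no later work that does.

Exact results exist for the undriven chain. Its conformations are walks on a tree [8,9], and counting them gives the equilibrium tube tension $\ln(q-1)$ and the retraction probability, of order $L^{-3/2}\rho^L$. Simulations of stars agree with this exponential factor, but their power-law prefactors differ [10]. The same moves define the pair-flip spin chain [11]. For that chain, Han, Chen and Lake [12] proved that relaxation through one end takes a time at least of order $L^{3/2}\rho^{-L}$, and found numerically that the bound is nearly attained. A chain pulled by an end that may also move sideways [13] is a different problem, since it can reptate.

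Here we treat the driven chain. We prove that the plateau exists, that its height is exactly the tube tension, and that it extends from the retraction rate up to $v\sim1/L$. We do not assume a stick and a plume, or a separation of time scales. Indeed, for $v\gg L^{-2}$ the spring advances many times within one Rouse time.

Section 2 defines the model and the measurement. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2 The Models

### 2.1 The Chain

We use a hypercubic lattice with coordination number $q\ge4$; ref. [6] has $q=4$. The lattice spacing and $k_BT$ are one, and $L$ is even. A conformation is a word $w_1\cdots w_L$ listing the links from head to tail. The reverse of a letter $a$ is $\bar a$. The pulling direction is $N$, and $S=\bar N$.

A *kink* is a pair of consecutive letters $a\bar a$. There are two kinds of move besides that of the head. A kink may change into any other kink, and the last letter may change into any other letter. Each such move has rate one, which fixes the unit of time.

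Deleting kinks until none is left gives the *primitive path*, of length $\ell$. Words without kinks are the vertices of the $q$-regular tree, so the chain is a walk $\omega_0,\dots,\omega_L$ on that tree. The head is confined to the line of vertices $\gamma_y=N^y$, $y\in\mathbb Z$, and sits at $\omega_0=\gamma_x$ with $x$ even. For a vertex $z$, let $y(z)$ be the index of the nearest vertex on the line. The *stick length* is the number of letters $S$ with which the primitive path begins.

We need two standard facts about this tree. First, a random walk ever visits a given vertex at distance $r$ with probability $(q-1)^{-r}$. Second, the number of $j$-step walks to a given vertex at distance $r\equiv j\pmod 2$ is

$$
\mathcal N_j(r)=\sum_{i=0}^{(j-r)/2}(q-1)^i\,\frac{j-2i+1}{j+1}\binom{j+1}{i},
$$

as one checks by induction on $j$. Put

$$
\rho=\frac{2\sqrt{q-1}}{q},\qquad v_c=L^{-3/2}\rho^L,\qquad f_*=\ln(q-1).
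$$

Stirling's formula then gives

$$
\frac{\mathcal N_j(r)}{q^j}\le \frac{C\,(r+1)\,\rho^j\,e^{-cr^2/(j+1)}}{(q-1)^{r/2}(j+1)^{3/2}},\qquad \frac{\mathcal N_L(0)}{q^L}\ge c\,v_c. \tag{1}
$$

In particular, the tail of a uniformly random chain is at any given vertex with probability at most $Cv_c$.

### 2.2 The Force

A spring joins the head to an anchor at an even position $A$. Its length is $\Delta=A-x$. For an even cutoff $R$, its energy is

$$
U(\Delta)=\begin{cases}\infty,&\Delta<-R,\\ k\Delta^2/2,&|\Delta|\le R,\\ kR^2/2+F(\Delta-R),&\Delta>R,\end{cases}\qquad F=kR.
$$

The cutoff is the only change we make to the short-range model of [6], and $R$ may be as large as one likes. It bounds the work done in one move of the anchor, and it keeps the head from running far ahead.

Write $W(\Delta)=U(\Delta+2)-U(\Delta)$, so that $|W|\le2F$. The head moves by the Metropolis rule:

$$
(\Delta+2,\,Nw')\to(\Delta,\,Sw')\quad\text{at rate }Q_-=\min(1,e^{W(\Delta)}),
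$$

and back at rate $Q_+=\min(1,e^{-W(\Delta)})$. With the anchor at rest, the dynamics is reversible for $\pi(\Delta,w)\propto e^{-U(\Delta)}$.

A run starts from $\pi$. As in [6], the anchor advances by two at the times $0,\tau,\dots,(n-1)\tau$, where $\tau=2/v$. Brackets $\langle\cdot\rangle$ denote the average over the noise and over $0\le t\le n\tau$. Let $\bar p$ be the averaged law of $\Delta$.

A constant force $f$ would give the law $p_f(\Delta)\propto e^{-U(\Delta)+f\Delta}$. Deutsch and Yoon obtain $f$ by matching the mean length. An explicit alternative is Zwanzig's exponential average [14]. The function $\Phi(\Delta)=e^{U(\Delta)-U(\Delta-2)}$, with $\Phi(-R)=0$, has mean exactly $e^{2f}$ under $p_f$. We therefore define

$$
f=\tfrac12\ln\langle\Phi\rangle. \tag{2}
$$

On the plateau we find the limit of the whole law $\bar p$. Matching the mean of the clipped length $\min(\Delta,R)$ then gives the same answer as eqn. (2).

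This is the first method of [6], their proposed upper bound. Their second method, the proposed lower bound, discards the time from each move of the anchor until $\Delta$ first equals zero.

Finally, let $\mathcal W\le F$ be the mean work per unit distance. It is the sum of the mean values of $W$ at the $n$ moves, divided by $2n$.

## 3 Results

The positive constants $c,C$ depend only on $q,k,R$.

**Theorem.** *Fix $q$ and $k$. The following holds for every sufficiently large $R$.*

**(a)** *Along any sequence of runs with $n\to\infty$, $v/v_c\to\infty$ and $vL\to0$, the law $\bar p$ converges in total variation to $p_{f_*}$. Hence*

$$
f\longrightarrow\ln(q-1).
$$

*The stick length at a uniformly chosen time tends to infinity in probability. For $v\ge\rho^{L/2}$,*

$$
\|\bar p-p_{f_*}\|_1\le C\Big(\sqrt{vL}+\frac{\ln L}{\sqrt L}+\frac{\ln L}{n}\Big).
$$

**(b)** *If $v\le c\,v_c$, then $c\,v/v_c\le f\le C\,v/v_c$ for every $n$.*

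**(c)** *The mean displacement of the head is at most $n\tau\sqrt{2q\mathcal Wv/L}+2L$. In a long run, keeping pace with the anchor therefore costs at least $vL/2q$ of work per unit distance. For $v>2qF/L$ the head falls behind linearly in time.*

**(d)** *The second method discards a mean fraction at most $C\sqrt{vL}$ of the run. It therefore has the same limit as the first in (a).*

Part (a) is the main result. It covers runs over 20 chain lengths, as in [6], and arbitrarily longer ones. Parts (b) and (c) show that its range of velocities cannot be enlarged.

We first show that the force is $f_*$ whenever the dissipation is small and a stick is present. The harder step is to show that a stick forms.

### 3.1 Dissipation

We use the entropy method of Guo, Papanicolaou and Varadhan [15]. Let $Q(\xi,\xi')$ be the rate of a move between states $\xi$ and $\xi'$. The Dirichlet form is

$$
\mathcal D(g)=\sum_{\{\xi,\xi'\}}\pi(\xi)Q(\xi,\xi')\,[g(\xi)-g(\xi')]^2 .
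$$

For a finite measure $\mu=\psi\pi$, put

$$
\mathcal E=\mathcal E(\mu)=\mathcal D(\sqrt\psi)=\sum_{\{\xi,\xi'\}}\Big[\sqrt{\mu(\xi)Q(\xi,\xi')}-\sqrt{\mu(\xi')Q(\xi',\xi)}\Big]^2 .
$$

Let $\mu_t=\psi_t\pi$ be the law at time $t$. The relative entropy $H=\pi[\psi\ln\psi]\ge0$ starts at zero. A move of the anchor multiplies the density carried by a state by $e^{W(\Delta)}$, so it raises $H$ by the mean of $W$. Between moves $dH/dt\le-4\mathcal E$, because $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$.

The total decrease of $H$ between moves is thus at most $2n\mathcal W\le2nF$, and

$$
\langle\mathcal E\rangle\le\mathcal Wv/4\le Fv/4. \tag{3}
$$

Between moves, the Cauchy–Schwarz inequality also gives, for an observable $\chi$,

$$
\Big|\frac{d}{dt}\mu_t[\chi]\Big|^2\le2\mathcal E\sum_{\xi,\xi'}\mu_t(\xi)Q(\xi,\xi')\,[\chi(\xi')-\chi(\xi)]^2. \tag{4}
$$

### 3.2 Carrying a kink

For a word $u$, let $\mu(\Delta,u)$ be the mass of the states with spring length $\Delta$ whose word begins with $u$. Put $G(\Delta,u)=\sqrt{\mu(\Delta,u)}$, and write $G(\Delta)$ when $u$ is the empty word $\emptyset$. A family of words is *prefix-free* if none of them begins with another.

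**Lemma 1.** *There are numbers $\delta(\Delta,u)\ge0$, for $|u|\le L-2$, with two properties. If $u^+$ is $u$ with one kink inserted anywhere, then*

$$
|G(\Delta,u^+)-G(\Delta,u)/q|\le\delta(\Delta,u).
$$

*For every prefix-free family $\mathcal U$, we have $\sum_\Delta\sum_{u\in\mathcal U}\delta(\Delta,u)^2\le L\mathcal E$.*

*Proof.* Suppose first that $|u|=L-2$. The move $a\bar a\,b\to b\bar b\,b=b\,(\bar bb)$ carries a kink past a letter. We can carry the inserted kink to the tail and turn it into any pair $bb'$, moving each monomer at most once.

Let $\mathcal E_{\Delta,u}$ be the sum of the terms of $\mathcal E$ that change a kink inserted in $u$, or change $ubb'$ into $ubb''$. Then

$$
|G(\Delta,u^+)-G(\Delta,ubb')|\le\sqrt{L\mathcal E_{\Delta,u}}=:\delta(\Delta,u).
$$

The number $G(\Delta,u)/q$ is the root mean square of the $q^2$ numbers $G(\Delta,ubb')$, so it obeys the same bound. Each move determines $(\Delta,u)$, so $\sum\mathcal E_{\Delta,u}\le\mathcal E$.

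For shorter $u$, define $\delta(\Delta,u)^2$ as the sum of $\delta^2$ over the extensions of $u$ to length $L-2$. The triangle inequality in $\ell^2$ gives the first property. Words in a prefix-free family have disjoint sets of extensions, which gives the second. ∎

Insert a kink $NS$ or $SN$ at the front of the chain, and then move the head. Since $Q_\pm\ge e^{-2F}$, this gives

$$
G(\Delta+2)\le qe^{-W(\Delta)/2}G(\Delta)+\epsilon_\Delta,\qquad G(\Delta)\le qe^{W(\Delta)/2}G(\Delta+2)+\epsilon_\Delta, \tag{5}
$$

with $\sum\epsilon_\Delta^2\le CL\mathcal E$. We take $R$ so large that $qe^{-F}\le1/q$. Iterating the first inequality in $\ell^2$ over $\Delta\ge R$ shows that, for a probability measure,

$$
\mu(\Delta\ge R+2j)^{1/2}\le(qe^{-F})^j+C\sqrt{L\mathcal E}. \tag{6}
$$

We also need a rule for choosing which kink to remove. Bravyi et al. [16, Lemma 3] proved the following. *For each $d\ge1$ there is a map from balanced bracket sequences with $d$ pairs to those with $d-1$ pairs that deletes one adjacent opening–closing pair and has at most four preimages at each point.*

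Call a closed walk a *loop* if it avoids one specified edge at its starting vertex. Its outward and inward steps form a balanced bracket sequence. Each outward step has $q-1$ choices, and each inward step is forced. We thus have a *deletion rule* that removes one kink from any nonempty loop and has at most $4(q-1)=q^2\rho^2$ preimages.

### 3.3 The force at the head

**Lemma 2.** *Let $\mu$ be a probability measure and $p$ its law of $\Delta$. Let $\kappa$ be the probability that the stick length is zero. Then*

$$
\|p-p_{f_*}\|_1\le C\big(\sqrt{L\mathcal E}+\rho^L+\kappa\big).
$$

*Proof.* Fix a letter $a\ne S$. Let $\mathcal X$ be the prefix-free family of words $e=a\,(\text{loop})\,\bar a$ of length at most $L$. These describe a first return to the head. Put

$$
\phi(\Delta,e)=G(\Delta,e)-q^{-|e|/2}G(\Delta).
$$

If the deletion rule takes $e$ to $e'$, Lemma 1 gives $|\phi(\Delta,e)|\le|\phi(\Delta,e')|/q+\delta(\Delta,e')$. Also $|\phi(\Delta,a\bar a)|\le\delta(\Delta,\emptyset)$. Taking $\ell^2$ norms over $\Delta$ and $e$,

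$$
\|\phi\|\le\rho\|\phi\|+(q\rho+1)\sqrt{L\mathcal E}.
$$

Hence $\|\phi\|\le C\sqrt{L\mathcal E}$.

Counting loops by Catalan numbers gives $\sum_{e\in\mathcal X}q^{-|e|}=1/[q(q-1)]-O(\rho^L)$. A chain that starts with $a$ and never returns to the head has no stick. Therefore

$$
\mu(\Delta,a)\approx\frac{p(\Delta)}{q(q-1)}\quad(a\ne S),\qquad \mu(\Delta,S)\approx\frac{q-1}{q}\,p(\Delta).
$$

Here $\approx$ means that the errors, summed in absolute value over $\Delta$, are at most $C(\sqrt{L\mathcal E}+\rho^L+\kappa)$. The first relation follows from the bound on $\|\phi\|$ by Cauchy–Schwarz, and the second by subtraction.

The head terms of $\mathcal E$ give $Q_-\,\mu(\Delta+2,N)\approx Q_+\,\mu(\Delta,S)$. Consequently

$$
p(\Delta+2)\approx(q-1)^2e^{-W(\Delta)}\,p(\Delta).
$$

The law $p_{f_*}$ solves this recursion exactly. For $\Delta\ge R$ the multiplier is a constant smaller than one, so errors propagate with a bounded $\ell^1$ norm. Normalization completes the proof. ∎

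### 3.4 Two estimates on retraction

The first estimate says that a short primitive path cannot be maintained without dissipation.

**Lemma 3.** *For each $\varepsilon>0$ there is an $\eta>0$, depending only on $q$ and $\varepsilon$, such that for large $L$ every probability measure satisfies*

$$
\mu(\ell\le\eta L)\le C_\varepsilon\big(L\mathcal E+e^{\varepsilon L}\rho^L\big).
$$

*Proof.* View the chain from its head. Choose $r=O(\ln L)$ so that there are at least $2(L+1)$ vertices at distance $r$. Each chain misses at least half of them. So for some such vertex $z_*$,

$$
\mu(\ell\le\eta L)\le2\mu(\ell\le\eta L,\ z_*\text{ is not visited}).
$$

In a walk that avoids $z_*$, match steps away from $z_*$ with later steps towards it, like brackets. The unmatched steps form a *skeleton*: at most $r$ steps towards $z_*$, followed by at most $\ell+r$ steps away. A skeleton of length $T$ carries $T+1$ loops, one at each of its positions.

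Let $\mathcal B_j$ be the set of $j$-letter words that avoid $z_*$ and have $T\le2\eta L$. For large $L$, the event on the right above is contained in $\mathcal B_L$.

Take a word in $\mathcal B_j$ whose loops have $d_0,\dots,d_T$ pairs, with total $d=(j-T)/2$. Choose loop $i$ with probability $d_i/d$ and apply the deletion rule. The result lies in $\mathcal B_{j-2}$. A given result, with loop sizes $d_i'$, receives total weight at most

$$
q^2\rho^2\sum_{i=0}^T\frac{d_i'+1}{d}=q^2\rho^2\Big(1+\frac Td\Big).
$$

For $j\ge\sqrt\eta L$ and $\eta\le1/16$, we have $T/d\le8\sqrt\eta$.

Put $\theta=\rho(1+8\sqrt\eta)^{1/2}$ and $b_j^2=\sum_\Delta\sum_{u\in\mathcal B_j}\mu(\Delta,u)$. Lemma 1 and Minkowski's inequality give

$$
b_j\le\theta\,b_{j-2}+q\theta\sqrt{L\mathcal E}.
$$

Choose $\eta$ so that $\theta<1$ and $\theta^{1-\sqrt\eta}\le e^\varepsilon\rho$. Iterate from $j=L$ down to $j\approx\sqrt\eta L$, where we use $b_j\le1$. ∎

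The second estimate says that relaxation takes no longer than the inverse retraction probability. Its proof uses canonical paths [17].

**Lemma 4.** *For the chain with a fixed head, and for the chain on the spring,*

$$
\operatorname{Var}_\pi(g)\le C\,v_c^{-1}\,\mathcal D(g).
$$

*Proof.* Fix the head at the origin. Choose $0<\beta\le1/2$ with $\rho q^{2\beta}<1$, and let $\Lambda$ be a uniform closed walk of length $L$. By eqn. (1), its distance from the origin $i$ steps before the end equals $r$ with probability at most $C(r+1)^2e^{-cr^2/(i+1)}$.

The sum of this bound over all $i$ and all $r>\beta i+K_0$ is below $1/2$ for a large constant $K_0$. Condition $\Lambda$ on the event that the distance is at most $\beta i+K_0$ for every $i$. Let $w$ be an independent uniform word.

For even $m$ between $0$ and $L$, put $r_m=\min(L-m,\,2\lceil\beta m+K_0\rceil)$ and

$$
X_m=(\text{first }L-m-r_m\text{ letters of }\Lambda)\;J_m\;w_1\cdots w_m .
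$$

Here $J_m$ is the shortest path back to the origin, padded with kinks to length $r_m$. It exists because $\beta(m+r_m)+K_0\le r_m$ whenever the first block is nonempty. Now $X_L=w$, and $X_0$ does not depend on $w$. Hence

$$
\operatorname{Var}(g)\le\mathbb E[g(X_L)-g(X_0)]^2 .
$$

We pass from $X_m$ to $X_{m+2}$ in two stages.

1. Replace the $r_{m+2}+2$ letters preceding $w_1$ by $J_{m+2}$ followed by a kink. The old and new blocks have the same primitive path, so this can be done by carrying kinks within the block.
2. Carry the extra kink to the tail and turn it into $w_{m+1}w_{m+2}$.

This takes at most $C(m+1)^2$ moves, and we may erase any cycles.

Every word visited on the way determines the first $L-m-2-r_{m+2}$ letters of $\Lambda$. It also determines $w_1\cdots w_m$ up to $m+1$ choices, one for each position of the two extra letters. By eqn. (1), a given word is therefore visited with probability at most

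$$
C\,\frac{(q\rho)^{m+2+r_{m+2}}}{\mathcal N_L(0)}\,\frac{m+1}{q^m}\le\frac{C(m+1)(\rho q^{2\beta})^m}{\mathcal N_L(0)} .
$$

Cauchy–Schwarz along the path now gives

$$
\mathbb E[g(X_{m+2})-g(X_m)]^2\le C(m+1)^3(\rho q^{2\beta})^m\,\frac{q^L}{\mathcal N_L(0)}\,\mathcal D(g).
$$

The square roots are summable in $m$, and $q^L/\mathcal N_L(0)\le C/v_c$. This proves the fixed-head case.

With the spring, that case controls the variance given $\Delta$. Let $\bar g(\Delta)$ be the conditional mean. Further conditioning on the first letter changes it by at most $\sqrt q$ conditional standard deviations. Comparing the words $Nw'$ and $Sw'$ through the head moves gives

$$
\sum_\Delta\pi(\Delta)\,[\bar g(\Delta+2)-\bar g(\Delta)]^2\le Cv_c^{-1}\mathcal D(g).
$$

The left side bounds a constant times $\operatorname{Var}(\bar g)$, since $\pi(\Delta)$ is geometric beyond a finite set. ∎

### 3.5 The plateau

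Let $s=A-y(\omega_L)$ be the lag of the tail behind the anchor. The stick length is $\max(s-\Delta,0)$. We will show that $s\to\infty$ in probability.

**Symmetry.** Up to time $t$, the head stays on the half-line $y\le A(t)+R$. Automorphisms of the tree that fix this half-line pointwise preserve the initial law and the dynamics up to that time. They permute the $(q-1)^j$ vertices that lie $j$ steps beyond its end. Hence

$$
\mu_t\big(y(\omega_L)\ge A(t)+R+j\big)\le(q-1)^{-j}. \tag{7}
$$

Fix an even $K>R$, and let $E_K=\{\Delta\le K,\ |s|\le K\}$. By eqns. (3), (6) and (7), it suffices to prove

$$
\limsup\,\langle\mu_t(E_K)\rangle\le C(q-1)^{-K}. \tag{8}
$$

Indeed, the limiting probability of $\{s\le K\}$ is then at most $C(q-1)^{-K}$. These events increase with $K$, so that probability is zero for every $K$. Since $\Delta$ is tight by eqn. (6), the stick length diverges and $\langle\kappa\rangle\to0$. Lemma 2 then gives (a).

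Times $t<K\tau$ contribute at most $K/n$ to eqn. (8). For later times, put

$$
t_0=t-K\tau,\qquad y_0=A(t)-K,\qquad B=\{z:y(z)\ge y_0\}.
$$

On $E_K$ the tail is in $B$. At time $t_0$ it was in $B$ with probability at most $(q-1)^{R-K}$, by eqn. (7). We must show that it rarely enters $B$ in between.

Put $\Gamma=-\ln\rho$ and $V=v/v_c$. Choose $\varepsilon>0$ with

$$
2\varepsilon+8\varepsilon\ln q/\Gamma<\Gamma. \tag{9}
$$

Take $\eta$ from Lemma 3, and then take $R$ so large that also $qe^{-F}\le\rho^{3/\eta}$. The hypotheses of (a) force $L\to\infty$. We treat two ranges of velocity separately.

**The range $V>e^{2\varepsilon L}$.** Put $D=\eta L/3$, and consider the function of the tail position

$$
\chi=\max\big(0,\ 1-\operatorname{dist}(\omega_L,B)/D\big).
$$

Only tail moves change $\chi$. They change it by at most $2/D$, and only on the event $\mathcal A$ that the tail is within distance $D+2$ of $\gamma_{y_0}$.

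During $[t_0,t]$ the anchor is within $K$ of $y_0$. So for large $L$, the event $\mathcal A$ implies that $\ell\le\eta L$ or $\Delta>D$. In this range $e^{\varepsilon L}\rho^L\le v$. Lemma 3 and eqn. (6) therefore give $\mu(\mathcal A)\le C(L\mathcal E+v)$. By eqn. (4),

$$
\Big|\frac{d}{dt}\mu[\chi]\Big|\le\frac CL\sqrt{\mathcal E\,(L\mathcal E+v)}\le\frac{C(\mathcal E+v)}{\sqrt L}.
$$

We have $\mu_t(E_K)\le\mu_t[\chi]$ and $\mu_{t_0}[\chi]\le(q-1)^{R-K}+\mu_{t_0}(\mathcal A)$. Integrating over $[t_0,t]$ and averaging over $t$ with eqn. (3), we obtain

$$
\langle\mu_t(E_K)\rangle\le\frac Kn+(q-1)^{R-K}+CvL+\frac{CK}{\sqrt L}.
$$

This proves eqn. (8) in this range. The constants do not depend on $K$ as long as $K\le\eta L/4$. Taking $K\approx\log_{q-1}L$ gives the error bound in (a), because eqn. (9) places all $v\ge\rho^{L/2}$ in this range.

**The range $V\le e^{2\varepsilon L}$.** Here we show that entering $B$ would cost too much entropy. The first step is to bound the density on $E_K$.

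**Lemma 5.** *Let $\mu=\psi\pi$ be a probability measure invariant under the automorphisms that fix the line pointwise. Let $2\le m\le L/2$ be even, with $2mq^m\sqrt{L\mathcal E}\le1$. There is a constant $M$, depending only on $K,q,k,R$, such that*

$$
\mu(E_K\cap\{\psi>M\})\le(q-1)^{-K}+C\sqrt{\rho^m\mathcal E/v_c}.
$$

*Proof.* Let $\psi_m$ and $g_m$ be the conditional means of $\psi$ and $g=\sqrt\psi$, given $\Delta$ and the first $m$ letters. Lemma 4, applied to the remaining $L-m$ links, gives $\pi[(g-g_m)^2]\le C\rho^m\mathcal E/v_c$. Since $\sqrt{\psi_m}\ge g_m$, we have $\pi[(g-\sqrt{\psi_m})^2]\le2\pi[(g-g_m)^2]$. Hence

$$
\pi|\psi-\psi_m|\le C\sqrt{\rho^m\mathcal E/v_c}. \tag{10}
$$

Next we bound $\psi_m$ on $E'=\{\Delta\le K,\ |A-y(\omega_m)|\le2K\}$. Fix $\Delta\le K$ and put $h(u)=q^{|u|}\mu(\Delta,u)$. Then $\psi_m=h/\pi(\Delta)$, and $h(u)$ is the mean of $h(ua)$ over the letters $a$. By Lemma 1, deleting a kink from a word of length at most $m$ changes $h$ by at most $1/m$.

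Consider kink-free words that leave the line at a given vertex within $3K$ of the head, and then continue for $j$ steps. By symmetry they share one value $h_j$. Also $h_0,h_1\le q^{3K+1}$. The mean-value property gives, for $j\ge1$ and lengths up to $m$,

$$
(q-1)(h_{j+1}-h_j)\le h_j-h_{j-1}+1/m .
$$

Summing, $h_j\le2h_1+1$. Restoring at most $m/2$ kinks adds at most $1/2$. Thus $\psi_m\le M/2$ on $E'$ for a suitable $M$, and

$$
\mu(E'\cap\{\psi>M\})\le2\pi|\psi-\psi_m|.
$$

Under $\psi_m\pi$, the last $L-m$ links form a free random walk. On $E_K\setminus E'$ this walk must visit a given vertex more than $K$ steps away. So $\mu(E_K\setminus E')\le(q-1)^{-K}+\pi|\psi-\psi_m|$. Eqn. (10) finishes the proof. ∎

Every $\mu_t$ has the required symmetry. Let $m$ be the least even integer with $\rho^m\le V^{-2}$. Then $m\le4\varepsilon L/\Gamma+2$, which is below $L/2$ for large $L$. By Markov's inequality, the smallness condition of Lemma 5 fails for a fraction of times at most $CL^3q^{2m}v$. This tends to zero by eqn. (9). Hence

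$$
\limsup\,\langle\mu_t(E_K\cap\{\psi_t>M\})\rangle\le(q-1)^{-K}. \tag{11}
$$

Let $\xi_t$ be the state at time $t$. It remains to bound two events.

*The tail enters $B$ during $(t_0,t]$, and $\psi_{t_0}(\xi_{t_0})\le\sqrt V$.* This has probability at most $\sqrt V$ times the entry probability for a process started from $\pi$ at time $t_0$. That process has density at most $e^{2FK}$ throughout the interval. Entry requires the tail to be within distance two of $\gamma_{y_0}$, so by eqn. (1) its mean rate is at most $Ce^{2FK}v_c$. The event therefore has probability at most

$$
C\sqrt V\,e^{2FK}v_c\,K\tau=O(V^{-1/2}).
$$

*$\psi_{t_0}(\xi_{t_0})>\sqrt V$, and $\psi_t(\xi_t)\le M$.* On an interval without anchor moves, let $\sigma$ be the decrease of $\ln\psi(\xi)$ along the trajectory. Its mean is the decrease of $H$. Stationarity of $\pi$ gives $\mathbb Ee^{-\sigma}\le1$, the integral fluctuation inequality [18]. It follows that $\mathbb E\max(\sigma,0)\le\mathbb E\sigma+1$.

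The window $(t_0,t]$ contains at most $K+1$ such intervals. Averaged over $t$, the decrease of $H$ on them is at most $2FK$, by Section 3.1. Each of the $K$ anchor moves lowers $\ln\psi(\xi)$ by at most $2F$. By Markov's inequality, the averaged probability of the event is at most

$$
\frac{4FK+K+1}{\ln(\sqrt V/M)} .
$$

Both bounds vanish as $V\to\infty$. Together with eqns. (7) and (11), they prove eqn. (8) and hence part (a). ∎

### 3.6 Outside the plateau

*Proof of (b).* Inner products and norms are those of $L^2(\pi)$. Let $\mathcal L$ be the generator with the anchor at rest. Its gap satisfies $\lambda\ge cv_c$ by Lemma 4.

An anchor move acts on densities by a mass-preserving operator of norm at most $e^F$, which sends $1$ to $\Phi$. Suppose that $e^{F-\lambda\tau}\le1/2$. By induction, $\|\psi-1\|\le Ce^{-\lambda\tau}$ just before every move. Integrating over each period gives

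$$
\langle\Phi\rangle-1=\frac\zeta\tau+O\Big(\frac{e^{-\lambda\tau}}{\lambda\tau}\Big),\qquad \zeta=\big(\Phi-1,\,(-\mathcal L)^{-1}(\Phi-1)\big)\le\frac C{v_c}.
$$

For a lower bound on $\zeta$, let $\chi$ be the indicator of $s\ge1$. Only tail moves near $\gamma_A$ change it, so $\mathcal D(\chi)\le Cv_c$ by eqn. (1). An anchor move raises $s$ by two, so

$$
(\Phi-1,\chi)=\pi(s\in\{-1,0\})\ge c.
$$

The last inequality holds because, with probability bounded below, $\Delta=0$ and the chain leaves the line at once and never returns. By Cauchy–Schwarz, $\zeta\ge(\Phi-1,\chi)^2/\mathcal D(\chi)\ge c/v_c$. For small $v/v_c$ the error term is negligible, and eqn. (2) gives (b). ∎

*Proof of (c).* Let $Y$ be the mean of $y(\omega_i)$ over the $L+1$ monomers. Each move changes $Y$ by at most $2/L$, and the total rate of moves is at most $qL$. By eqn. (4), the mean of $Y$ changes at a rate at most $\sqrt{8q\mathcal E/L}$. By eqn. (3), the time average of this rate is at most $\sqrt{2q\mathcal Wv/L}$. Finally, $|Y-x|\le L$. ∎

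### 3.7 The discarded transient

*Proof of (d).* Within one period, let $\alpha_t(\xi)$ be the conditional probability, given $\xi_t=\xi$, that $\Delta$ has not yet been zero. Then $\alpha\psi$ evolves by $\mathcal L$ with absorption at $\Delta=0$. For $I=\pi[\alpha^2\psi]\in[0,1]$, differentiation gives

$$
-\frac{dI}{dt}=\sum_{\{\xi,\xi'\}}\pi(\xi)Q(\xi,\xi')\,[\psi(\xi)+\psi(\xi')]\,[\alpha(\xi)-\alpha(\xi')]^2 .
$$

It follows that $\mathcal E(\alpha^2\mu)\le2\mathcal E(\mu)-2\,dI/dt$.

The measure $\alpha^2\mu$ has total mass $I$ and vanishes at $\Delta=0$. Apply eqn. (5) to it, moving outwards from $\Delta=0$ in both directions. There are finitely many steps up to $|\Delta|=R$, and the steps beyond $R$ are contractions. Thus $I\le CL\,\mathcal E(\alpha^2\mu)$.

Averaging and using eqn. (3), we get $\langle I\rangle\le CL(v+1/\tau)\le CvL$. The discarded fraction is $\langle\mu[\alpha]\rangle\le\langle I\rangle^{1/2}\le C\sqrt{vL}$. ∎

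## 4 Conclusion

The plateau predicted in [1] and observed in [6] is an exact property of long chains in the cage model. Its height is $\ln3\approx1.10$ on the square lattice and $\ln5\approx1.61$ on the cubic lattice, in units of $k_BT$ per lattice spacing. It does not depend on the spring constant or on the cutoff, and the proposed upper and lower estimates both converge to it.

The plateau begins at $v\sim L^{-3/2}\rho^L$ and ends at $v\sim1/L$, far above the inverse Rouse time. On the square lattice the ratio of these speeds is $\sqrt L\,(4/3)^{L/2}$, up to a constant. For $L=20$ this expression is only about 80, which is consistent with the short plateau reported in [6].

The theorem is asymptotic, and we have not optimized its constants or the required size of $R$. It does not give the shape of the crossover at either end. It also does not cover a spring without a cutoff, the long-range moves of [6], or the third measurement method of [6], which changes the motion of the anchor. A natural next problem is a chain grafted to a surface, where the symmetry behind eqn. (7) would have to be reconsidered.
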